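\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\kb}{\Bbbk}
\newcommand{\hf}{\mathfrak h}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Db}{\mathbb D}
\newcommand{\sbim}{\mathbb S\mathrm{Bim}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\uhom}{\underline{\mathrm{Hom}}}
\newcommand{\uext}{\underline{\mathrm{Ext}}}
\newcommand{\hh}{\mathrm{HH}}
\newcommand{\ft}{\mathrm{FT}}
\newcommand{\bs}{\mathrm{BS}}
\newcommand{\bY}{\mathbf Y}
\newcommand{\soc}{\operatorname{soc}}
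\newcommand{\tr}{\operatorname{tr}}

\title{\textbf{Serre Duality in Every Hochschild Degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Serre duality for complexes of Soergel bimodules from Hom to all Ext groups, for every finite Coxeter group. It holds for every reflection faithful realization in characteristic zero, and in odd characteristic we determine exactly when it holds. The main step is to prove that the Hochschild homology of a Soergel bimodule is free, which we do by a transfer argument. We also settle, for finite groups, a conjecture of C.~Li on partial trace functors: it is true for the right adjoint, and for the left adjoint it is false outside a short list of cases.
\end{abstract}

\tableofcontents

\section{Introduction}

Representation theory mostly uses the Hom spaces between Soergel bimodules, while link homology needs all of their Ext groups. The former are well understood for any Coxeter group. Much less is known about the latter, especially when no geometry is available.

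\subsection{History}

Rouquier \cite{Rou04} attached a complex $F_\beta$ of Soergel bimodules to each element $\beta$ of the braid group of a Coxeter system $(W,S)$. For $W=S_n$, Gorsky, Hogancamp, Mellit and Nakagane \cite{GHMN19} proved that the full twist is a Serre functor, and conjectured a relative version for all finite $W$ and all parabolic subgroups. The conjecture was proved for Weyl groups by Ho and Li \cite{HL25}, for dihedral groups by C.~Li \cite{Li25}, and in general by Sandvik \cite{San26}. Our setting is the following.

\begin{itemize}
\item $\kb$ is an infinite field of characteristic $\ne2$, and $\hf$ is a reflection faithful realization of $W$ on a $\kb$-vector space $V$ of dimension $r$.
\item $R=\mathrm{Sym}(V^*)$ with $V^*$ in degree $2$, and $R^e=R\otimes_\kb R$. For $f\in R$ we put $f^e=f\otimes1-1\otimes f$.
\item $\sbim$ is the category of Soergel bimodules. For $I\subset S$, $\sbim_I\subset\sbim$ is the subcategory for $W_I$, and $\pi_L,\pi_R$ are the left and right adjoints of $K^b(\sbim_I)\to K^b(\sbim)$.
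\item For $X,Y\in K^b(\sbim)$, $\uext^k(X,Y)$ is the total complex formed by the left $R$-modules $\Ext^k_{R^e}(X^i,Y^j)$. We write $\uhom=\uext^0$, and $\vee$ is the $R$-linear dual.
\item If $W$ is finite with longest element $w_0$, then $\ft=F_{w_0}\otimes_RF_{w_0}$.
\end{itemize}

The main theorem of \cite{Li25} says that for dihedral groups in characteristic zero
\begin{equation}\label{eq:old}
\uhom(X,Y)\simeq\uhom(\ft\otimes_RY,X)^\vee .
\end{equation}
By \cite{San26} the same is true for every finite $W$. This statement involves only Hochschild degree $0$. In type $A$, \cite{GHMN19} also contains a duality between the higher Ext groups. It depends on Rasmussen's theorem \cite{Ras15} that the Hochschild homology of a type $A$ Soergel bimodule is a free $R$-module; see also \cite{WW08}. Freeness for dihedral groups in characteristic zero was proved diagrammatically in \cite{Li22}. For Weyl groups in characteristic zero, Hochschild homology can be studied through character sheaves \cite{WW11,Tri21,BT22}, and we claim no novelty for freeness in that case. We know of no earlier proof for $H_3$ or $H_4$, and no general result in positive characteristic.

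The paper \cite{Li25} also proposes a formula for the adjoints. Suppose there are fundamental weights $\rho_s\in V^*$, meaning that $\langle\rho_s,\alpha_t^\vee\rangle=\delta_{st}$. Let $\pi_s^-$ and $\pi_s^+$ be the kernel and the cokernel of $\rho_s^e$.

\begin{conjecture}[{\cite[Conjecture 2]{Li25}}]\label{conj}
If $S\setminus I=\{s_1,\dots,s_\ell\}$, then $\pi_R\cong\pi^-_{s_1}\cdots\pi^-_{s_\ell}$ and $\pi_L\cong\pi^+_{s_1}\cdots\pi^+_{s_\ell}$.
\end{conjecture}

\subsection{Main Results}

For finite $W$, call $\hf$ \emph{Frobenius} if $1$ is in the image of the Demazure operator $\partial_{w_0}$. This is automatic if $|W|$ is invertible in $\kb$, so in particular in characteristic zero. For the Cartan realization of a simply connected group, it says that $\operatorname{char}\kb$ is not a torsion prime \cite{Dem73}.

\begin{theorem}[Serre Duality]\label{thm:main}
Let $W$ be any finite Coxeter group and let $\hf$ be Frobenius. For all $X,Y\in K^b(\sbim)$ and all $k$, the complex $\uext^k(X,Y)$ consists of free $R$-modules, and
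\begin{align}
\uext^k(X,Y)&\cong\uext^{r-k}(Y,X)^\vee(2r),\label{eq:dual}\\
\uext^r(Y,X)&\simeq\uhom(\ft\otimes_RY,X)(2r).\label{eq:twist}
\end{align}
\end{theorem}

Taking $k=0$ in \eqref{eq:dual} and substituting \eqref{eq:twist} gives back \eqref{eq:old}. Taking one of the two arguments to be $R$ gives the mirror symmetry of triply graded homology, and the categorified form of K\'alm\'an's theorem \cite{Kal09}, in every finite type.

\begin{corollary}\label{cor:braid}
Under the same hypotheses, every braid $\beta$ satisfies
\[
\hh^k(F_\beta)\simeq\hh^{r-k}(F_{\beta^{-1}})^\vee(2r),\qquad \hh^r(F_\beta\otimes_R\ft)\simeq\hh^0(F_\beta)(2r).
\]
\end{corollary}

The new ingredient is the implication (a)$\Rightarrow$(b) below. The other implications show that neither hypothesis of Theorem \ref{thm:main} can be weakened.

\begin{theorem}\label{thm:free}
For finite $W$ the following are equivalent.
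\begin{enumerate}[(a)]
\item $\hf$ is Frobenius.
\item $\hh_k(B)$ is a free $R$-module for all $B\in\sbim$ and all $k$.
\item The duality \eqref{eq:dual} holds for all $X,Y$ and $k$.
\end{enumerate}
For infinite $W$, no object of $K^b(\sbim)$ can play the role of $\ft$ in \eqref{eq:old}.
\end{theorem}

The idea is to show that $\hh_*(B)$ is a direct summand of the Hochschild homology of the category $\sbim$, twisted by the functor $B\otimes_R-$. The latter is built from free modules, one for each element of $W$. When $|W|$ is invertible, the argument makes no use of the classification of finite Coxeter groups.

Finally, we determine when Conjecture \ref{conj} holds and give a formula that replaces it. Write $R^I$ for the $W_I$-invariants in $R$.

\begin{theorem}\label{thm:conj}
Let $\kb=\mathbb R$, and suppose that the simple coroots are a basis of a copy of the geometric representation in $V$.
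\begin{enumerate}[(a)]
\item The formula for $\pi_R$ in Conjecture \ref{conj} holds for every Coxeter group and every $I$.
\item If $W$ is finite, then $\pi_L$ is given termwise by $B\mapsto B/\sum_{f\in R^I}f^eB$.
\item If $W$ is finite and irreducible, the formula for $\pi_L$ in Conjecture \ref{conj} holds if and only if $|I|\le1$, or $I=S$, or $(W,W_I)$ is of type $(A_n,A_k)$ or $(B_n,B_k)$. For reducible finite $W$, it holds if and only if it holds for each component.
\end{enumerate}
\end{theorem}

In particular, the conjecture fails for $S_2\times S_2\subset S_4$.

\begin{remark}
Sandvik's theorem in Hochschild degree $0$ allows base rings and realizations that are not reflection faithful. We do not treat these, nor characteristic $2$.
\end{remark}

\subsection{Outline}
\begin{itemize}
\item Section \ref{sec:prelim} collects what we need from Soergel's and Demazure's work.
\item Section \ref{sec:partial} computes the adjoints of parabolic inclusion.
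\item Section \ref{sec:serre} contains the transfer argument and the proof of Theorem \ref{thm:main}.
\item Section \ref{sec:general} proves that the hypotheses are necessary, and proves Theorem \ref{thm:conj}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

A realization has roots $\alpha_s\in V^*$ and coroots $\alpha_s^\vee\in V$, with $s(v)=v-\langle v,\alpha_s\rangle\alpha_s^\vee$. It is \emph{reflection faithful} if $V$ is faithful and the elements of $W$ whose fixed space is a hyperplane are exactly the reflections. Distinct reflections then have distinct $(-1)$-eigenlines. Reflection faithfulness passes to each $W_I$, acting on the same $V$.

\subsection{Notation}
\begin{itemize}
\item Bimodules are graded, $M(1)_d=M_{d+1}$, and $MN=M\otimes_RN$. By $\Hom$ we mean bimodule maps of all degrees. Unless stated otherwise, ``free'' and ``rank'' refer to the left $R$-action.
\item $Q$ is the fraction field of $R$, $R_+$ is the ideal of elements of positive degree, and $\overline M=\kb\otimes_RM$.
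\item $\Db M$ is the bimodule of left $R$-linear maps $M\to R$.
\item $R_w$ is $R$ with right action $m\cdot f=m\,w(f)$, and $B_s=R\otimes_{R^s}R(1)$.
\item $F_s=[B_s\to R(1)]$ and $F_s^{-1}=[R(-1)\to B_s]$, with $B_s$ in cohomological degree $0$. For a reduced word $w=s_1\cdots s_n$ we put $F_w=F_{s_1}\cdots F_{s_n}$ and $\nabla_w=F_{s_1}^{-1}\cdots F_{s_n}^{-1}$.
\item $W^I$ is the set of minimal representatives of $W/W_I$. The projection $W\to W^I$ preserves Bruhat order. For $y\in W^I$, the map $u\mapsto yu$ is an order isomorphism $W_I\to yW_I$.
\item $\hh_k(M)=\mathrm{Tor}_k^{R^e}(R,M)$ and $\hh^k(M)=\Ext^k_{R^e}(R,M)$. The Koszul resolution gives $\hh^k(M)\cong\hh_{r-k}(M)(2r)$.
\end{itemize}

Tensoring with $B_s$ on either side is exact and self-adjoint. Hence each Soergel bimodule, and each bounded complex $Y$ of them, has a two-sided dual $Y^*$.

\subsection{Review of \cite{Soe07}}

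A \emph{flag} on a bimodule $N$ is a finite filtration whose subquotients, from the bottom up, are finite sums of shifts of $R_{w_1},R_{w_2},\dots$. Here the $w_i$ are distinct, and $w_i<w_j$ implies $i<j$. Let $\Fc$ be the class of bimodules with a flag; this is Soergel's $\Fc_\nabla$. For $N\in\Fc$ we have $Q\otimes_RN=\bigoplus_wN^Q_w$, where $f\in R$ acts on the right of $N_w^Q$ as $w(f)$. For $X\subset W$ put
\[
\Gamma_XN=N\cap\bigoplus_{w\in X}N_w^Q,\qquad\Gamma^XN=N/\Gamma_{W\setminus X}N.
\]
A subset of $W$ is \emph{closed} if it is a lower set for the Bruhat order. We use the following results of \cite[5.7--5.9, 5.15, 6.3, 6.13--6.16]{Soe07}.

\begin{enumerate}[(S1)]
\item Let $N\in\Fc$, let $X'\subset X$ be closed, and put $Z=X\setminus X'$. Then $N_{[Z]}:=\Gamma_XN/\Gamma_{X'}N$ depends only on $Z$. It has a flag with subquotients $N_{[w]}$, $w\in Z$, and $N_{[w]}$ is a sum of shifts of $R_w$. In particular $N/\Gamma_XN$ is free.
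\item $\Fc$ contains $\sbim$. It is closed under summands and under $B\otimes_R-$ for $B\in\sbim$.
\item For $Y\in\sbim$ and $N\in\Fc$, the module $\Hom(Y,N)$ is free, with the same graded rank as $\bigoplus_w\Hom(Y,N_{[w]})$.
\item Up to shift, the indecomposable Soergel bimodules are the $B_w$, $w\in W$. The bimodule $B_w$ is a summand of the Bott--Samelson bimodule of any reduced word for $w$. It is supported on $\{y\le w\}$, and $\Gamma^wB_w\cong R_w(\ell(w))$. Moreover $\Db B_w\cong B_w$, and $\Db(B_sB)\cong B_s\Db B$ for $B\in\sbim$.
\end{enumerate}

Call a bounded complex $N^\bullet$ in $\Fc$ \emph{strongly exact} if $\Hom(Y,N^\bullet)$ is exact for all $Y\in\sbim$. By (S3) and a count of graded dimensions, $0\to\Gamma_XN\to N\to N/\Gamma_XN\to0$ is strongly exact whenever $X$ is closed.

\begin{lemma}\label{lem:strong}
\begin{enumerate}[(a)]
\item $N^\bullet$ is strongly exact if and only if every $N^\bullet_{[w]}$ is exact. In that case every $N^\bullet_{[Z]}$ is exact.
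\item For $B\in\sbim$, the functor $B\otimes_R-$ preserves strong exactness.
\item A strongly exact sequence $0\to N'\to N\to N''\to0$ with $N''\in\sbim$ splits.
\item There is a chain map $\nabla_w\to R_w(\ell(w))$ with strongly exact cone.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The complex $\Hom(Y,N^\bullet)$ has a filtration with subquotients $\Hom(Y,R_w)\otimes_RN^\bullet_{[w]}$, and the first factor is free. This proves the ``if'' direction. Suppose instead that $w$ is minimal with $N^\bullet_{[w]}$ not exact. For $Y=B_w$, exactly one subquotient fails to be exact by (S4), so $\Hom(B_w,N^\bullet)$ is not exact. The last claim follows from (S1).

Part (b) holds by adjunction, and (c) follows by applying $\Hom(N'',-)$.

(d) Let $w=sy>y$. By (b) and induction, $F_s^{-1}\nabla_y\to F_s^{-1}R_y(\ell(y))$ has strongly exact cone. The sequence $0\to R_y(-1)\to B_sR_y\to R_w(1)\to0$ is a flag, so $F_s^{-1}R_y\to R_w(1)$ has strongly exact cone too. Compose the two maps.
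\end{proof}

The shifts of the $F_w$ generate $K^b(\sbim)$ as a triangulated category, because $F_w$ contains one copy of $B_w$ and otherwise only shifts of $B_y$ with $y<w$. We will also use Rouquier's formula, proved in \cite{LW14}:
\begin{equation}\label{eq:rouq}
\uhom(F_x,\nabla_x)\simeq R,\qquad\uhom(F_x,\nabla_y)\simeq0\quad(x\ne y).
\end{equation}

\subsection{Review of \cite{Dem73}}

Let $W$ be finite, $L=\ell(w_0)$, and $\partial_sf=(f-sf)/\alpha_s$. A product $\partial_{s_1}\cdots\partial_{s_n}$ is zero if the word is not reduced. For a reduced word of $w$ it depends only on $w$ up to a nonzero scalar, and we call it $\partial_w$; see \cite{Dem73} and \cite[Appendix A]{Eli16}. We write $\doteq$ for equality up to $\kb^\times$. Applying $\partial_{w_0}$ to the product of the roots gives $|W|$ up to $\kb^\times$, which is why $\hf$ is Frobenius when $|W|$ is invertible.

Fix a reduced word $w_0=s_1\cdots s_L$ and put $\bs=B_{s_1}\cdots B_{s_L}$. Define a surjective left $R$-linear map
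\[
\lambda:\bs\to R,\qquad f_0\otimes\cdots\otimes f_L\mapsto f_0\,\partial_{s_1}\bigl(f_1\,\partial_{s_2}(f_2\cdots\partial_{s_L}(f_L))\bigr).
\]
The following lemma is standard. We recall the proof, since \cite{Dem73} treats only Weyl groups.

\begin{lemma}\label{lem:dem}
Suppose $\hf$ is Frobenius, and let $I\subset S$.
\begin{enumerate}[(a)]
\item $R$ is free over $R^W$ with a basis in degrees $2\ell(w)$, $w\in W$. The pairing $(g,h)\mapsto\partial_{w_0}(gh)$ is perfect.
\item $\hf$ is Frobenius for $W_I$, and $R^I$ is free over $R^W$ with a basis in degrees $2\ell(x)$, $x\in W^I$.
\item $R\otimes_{R^I}R\in\sbim$. In particular $A:=R\otimes_{R^W}R\in\sbim$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose a homogeneous $f$ with $\partial_{w_0}f=1$. If $\ell(u)+\ell(w)\ge L$, then $\partial_u\partial_wf$ is a nonzero constant when $uw=w_0$ and is zero otherwise. So the matrix $(\partial_u\partial_wf)$ is triangular, after reordering, and invertible over $R$. The $\partial_u$ are $Q^W$-linear and $[Q:Q^W]=|W|$, so the $\partial_wf$ form a basis of $R$ over $R^W$. Since $\partial_{w_0}(\partial_s(g)h)=\partial_{w_0}(g\,\partial_sh)$, we have $\partial_{w_0}(\partial_{u^{-1}}f\cdot\partial_wf)\doteq\partial_{w_0}(f\,\partial_u\partial_wf)$. Hence the Gram matrix is triangular and invertible as well.

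(b) If $w_I$ is the longest element of $W_I$, then $\partial_{w_0}\doteq\partial_{w_I}\partial_{w_Iw_0}$, which gives the first claim. By (a) for $W_I$, the ring $R^I$ is an $R^W$-module summand of $R$, hence free. The degrees are read off from Hilbert series.

(c) By (b) we may assume $I=S$. Up to shifts, consider the $A$-linear maps $A\to\bs\to\Hom_R(A,R)$ given by $a\otimes b\mapsto a\otimes1\otimes\cdots\otimes1\otimes b$ and $m\mapsto(z\mapsto\lambda(zm))$. Their composite is an isomorphism by (a), so $A$ is a summand of a shift of $\bs$.
\end{proof}

\section{Partial Trace}\label{sec:partial}

In the next two statements $W$ may be infinite. The first categorifies a positivity theorem of Grojnowski and Haiman \cite{GH07}. For $x=e$ and $\kb=\mathbb R$ it was proved, in a dual form, by Xie and Zhou \cite{XZ26}, who use the same splitting principle.

\begin{prop}\label{prop:coset}
For $B\in\sbim$ and $x,y\in W^I$ we have $R_{y^{-1}}(BR_x)_{[yW_I]}\in\sbim_I$.
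\end{prop}
\begin{proof}
Let $\mathcal N$ be the class of $N\in\Fc$ such that $R_{y^{-1}}N_{[yW_I]}\in\sbim_I$ for all $y\in W^I$. It is closed under sums and summands. It contains $R_yN'$ for $y\in W^I$ and $N'\in\sbim_I$, and in particular it contains $R_x$. So it suffices to prove $B_s\mathcal N\subset\mathcal N$.

The class $\mathcal N$ is closed under strongly exact extensions. Indeed, by Lemma \ref{lem:strong}(a) the functor $R_{y^{-1}}(-)_{[yW_I]}$ turns such an extension into one that is strongly exact for $W_I$, and this splits by Lemma \ref{lem:strong}(c). Filtering by cosets, every object of $\mathcal N$ is an iterated strongly exact extension of objects $R_yN'$. By Lemma \ref{lem:strong}(b), it remains to show that $B_sR_yN'\in\mathcal N$.

By Deodhar's lemma, either $sy=yt$ with $t\in I$, or $sy\in W^I$. In the first case $B_sR_yN'\cong R_yB_tN'$. In the second, write $\{y,sy\}=\{z,z'\}$ with $z<z'$. One of the two standard filtrations of $B_s$ gives an exact sequence
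\[
0\to R_zN'(-1)\to B_sR_yN'\to R_{z'}N'(1)\to0.
\]
Its first term is $\Gamma_X$ of the middle term, where $X$ is the closure of $zW_I$. So the sequence is strongly exact.
\end{proof}

\begin{corollary}\label{cor:adj}
The functors $\Gamma_{W_I}$ and $\Gamma^{W_I}$ send $\sbim$ to $\sbim_I$. Applied termwise, they are $\pi_R$ and $\pi_L$ respectively.
\end{corollary}
\begin{proof}
For $\Gamma_{W_I}$, take $x=y=e$ above. The quotient $\Db B/\Gamma_{W_I}\Db B$ is free, so dualizing gives $\Gamma^{W_I}B\cong\Db\Gamma_{W_I}\Db B\in\sbim_I$. For $Y\in\sbim_I$, every map $Y\to B$ lands in $\Gamma_{W_I}B$, and every map $B\to Y$ factors through $\Gamma^{W_I}B$. These adjunctions extend termwise to complexes.
\end{proof}

Now let $W$ be finite. By Galois theory, two elements of $W$ agree on $R^I$ exactly when they lie in the same coset $xW_I$. So $\Gamma_{W_I}B$ is the joint kernel of the $f^e$, $f\in R^I$. The corresponding statement for cokernels is less formal. In characteristic zero, it is a form of Soergel's theorem that morphisms of Soergel modules lift to bimodules; see \cite{Pat25}.

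\begin{prop}\label{prop:coker}
If $\hf$ is Frobenius, then $B/\sum_{f\in R^I}f^eB=\Gamma^{W_I}B$ for all $B\in\sbim$.
\end{prop}
\begin{proof}
The left side surjects onto the right side with torsion kernel, so it suffices to show that the left side is free. It is isomorphic to $\hh_0(B\otimes_{R^I}R)$, and $B\otimes_{R^I}R\in\sbim$ by Lemma \ref{lem:dem}(c). We are thus reduced to showing that $\hh_0(B)$ is free for all $B\in\sbim$.

For $N\in\Fc$, let $\soc\overline N$ be the subspace of $\overline N$ killed by the right action of $R_+$. By (S1), $\overline{\Gamma_eN}$ is a subspace of $\overline N$, and it lies in $\soc\overline N$. We claim that $\soc\overline B=\overline{\Gamma_eB}$.

This holds for $B=A$, since $\overline A$ is a local Frobenius algebra and so has a one-dimensional socle. It therefore holds for $BA\cong B\otimes_{R^W}R$, which is a sum of shifts of $A$. Now $\Gamma_eA$ is a shift of $R$. Tensoring $0\to\Gamma_eA\to A\to A/\Gamma_eA\to0$ with $B$ gives, up to shift, a strongly exact sequence
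\[
0\to B\to BA\to C\to0.
\]
It stays exact after applying $\overline{(-)}$ or $\overline{\Gamma_e(-)}$. An element of $\soc\overline B$ lies in $\soc\overline{BA}=\overline{\Gamma_e(BA)}$ and maps to zero in $\overline{\Gamma_eC}\subset\overline C$. Hence it lies in $\overline{\Gamma_eB}$, as claimed.

The vector space $\kb\otimes_R\hh_0(B)=\overline B/\overline BR_+$ is dual to $\soc\overline{\Db B}$. By the claim its dimension is $\dim_QB_e^Q$, which is also the rank of $\hh_0(B)$. So $\hh_0(B)$ is free by Nakayama's lemma.
\end{proof}

\section{Serre Duality}\label{sec:serre}

Throughout this section $W$ is finite and $\hf$ is Frobenius. We say that $I\subset S$ is \emph{good} if $\hh_*(N)$ is free for all $N\in\sbim_I$. The empty set is good because $\hh_*(R)=R\otimes\Lambda V^*$. Our goal is to show that $S$ is good.

\subsection{Transfer}

The Hochschild homology of the category $\sbim$ was computed in \cite{GHW22} from its semi-orthogonal decomposition. We use a twisted parabolic version of that computation. The conclusion parallels Trinh's geometric theorem \cite{Tri21} that, for Weyl groups, Khovanov--Rozansky homology is a summand of a trace coming from Springer theory.

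\begin{theorem}\label{thm:transfer}
If $I$ is good and $n=[W:W_I]$ is invertible in $\kb$, then $S$ is good.
\end{theorem}
\begin{proof}
Fix $B\in\sbim$. Write $\Hom_I$ for maps of $(R,R^I)$-bimodules, and put
\[
\bY=A\oplus\bigoplus_{w\in W}B_w,\qquad E=\Hom_I(\bY,\bY),\qquad P=\Hom_I(\bY,B\bY).
\]
We write endomorphisms on the right, so that $\bY$ and $B\bY$ are $(R,E)$-bimodules. Then $P$ is an $E$-bimodule, with $E$ acting on the left through the source and on the right through the target. Left multiplication by $R$ on $B\bY$ commutes with both actions. Thus the Hochschild homology $\hh_*(E,P)$, taken over $\kb$, is an $R$-module. We show that it contains $\hh_*(B)$ as a summand and that it is free. This suffices, because a finitely generated graded projective $R$-module is free.

\medskip\noindent\emph{Step 1: $\hh_k(B)$ is an $R$-module summand of $\hh_k(E,P)$.}
Since $R$ is free over $R^I$, the $(R,R^I)$-bimodule $G=R\otimes_{R^W}R^I$ is a summand of $A$. Write $\bY=G\oplus\bY'$. Define $\phi:R\to E$ and $\psi:B\to P$ by letting $\phi(c)$ and $\psi(b)$ vanish on $\bY'$ and setting
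\[
\phi(c):a\otimes d\mapsto ac\otimes d,\qquad\psi(b):a\otimes d\mapsto ab\otimes(1\otimes d)\in BG .
\]
The map $\psi(b)$ is well defined because $R^W$ acts centrally on $B$.

Let $d_1,\dots,d_n$ be a basis of $R^I$ over $R^W$. Extend the elements $1\otimes d_i$ to a left $R$-basis of $\bY$ using a basis of $\bY'$. This gives compatible embeddings $E\subset\mathrm{Mat}_m(R)$ and $P\subset\mathrm{Mat}_m(B)$. Under them $\phi(c)=c\epsilon$ and $\psi(b)=b\epsilon$, where $\epsilon=\mathrm{diag}(1,\dots,1,0,\dots,0)$ has $n$ ones. In particular $\phi$ is multiplicative and $\psi(cbc')=\phi(c)\psi(b)\phi(c')$. We obtain $R$-linear maps of unnormalized Hochschild complexes
\[
B\otimes R^{\otimes k}\xrightarrow{\ \psi\otimes\phi^{\otimes k}\ }P\otimes E^{\otimes k}\xrightarrow{\ \tr\ }B\otimes R^{\otimes k}.
\]
Here $\tr(p\otimes a^1\otimes\cdots\otimes a^k)=\sum p_{i_0i_1}\otimes a^1_{i_1i_2}\otimes\cdots\otimes a^k_{i_ki_0}$ is the generalized trace, which is a chain map \cite[\S1.2]{Lod98}. The composite is multiplication by $n$, which is invertible.

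\medskip\noindent\emph{Step 2: a filtration of $P$.}
For $Y\in\sbim$ and any bimodule $N$ we have $\Hom_I(Y,N)=\Hom(Y\otimes_{R^I}R,N)$. By Lemma \ref{lem:dem}(c), it follows that $\Hom_I(\bY,-)$ takes strongly exact complexes to exact ones.

List $W^I=\{x_1,\dots,x_n\}$ in order of nondecreasing length. The sets $X_i=x_1W_I\cup\dots\cup x_iW_I$ are closed. For $N\in\Fc$, the spaces $\bigoplus_{w\in xW_I}N_w^Q$ are the eigenspaces for the right action of $R^I$. Hence $\Gamma_{X_i}$ and $(-)_{[xW_I]}$ are functorial for maps of $(R,R^I)$-bimodules. In particular $P_i=\Hom_I(\bY,\Gamma_{X_i}(B\bY))$ is a filtration of $P$ by sub-bimodules. The eigenspace decomposition splits this filtration after applying $Q\otimes_R-$.

Fix $i$ and put $x=x_i$. The $(R,E)$-bimodule $M=(B\bY)_{[xW_I]}$ is free over $R$, and $R^I$ acts on its right through $x$. So as an $(R,R^I)$-bimodule it is a sum of shifts of $R_x$. Therefore
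\[
P_i/P_{i-1}\cong\Hom_I(\bY,M)\cong U\otimes_RM,\qquad U=\Hom_I(\bY,R_x).
\]
Here $U$ is an $(E,R)$-bimodule, with $R$ acting by left multiplication on $R_x$.

\medskip\noindent\emph{Step 3: $\hh_*(E,P_i/P_{i-1})$ is free.}
As $M$ is free over $R$, there are $R$-linear isomorphisms
\[
\hh_*(E,U\otimes_RM)\cong\mathrm{Tor}_*^{E\otimes_\kb R}(M,U)\cong\hh_*(R,M\otimes^{\mathbf L}_EU).
\]
We compute the right side, ignoring grading shifts. By Lemma \ref{lem:strong}(d), $\Hom_I(\bY,\nabla_x)\to U$ is a quasi-isomorphism of complexes of $(E,R)$-bimodules, where $R$ acts by left multiplication on $\nabla_x$. The terms of $\nabla_x$ are sums of shifts of summands of $\bY$, so this is a projective resolution over $E$. For any such sum $Y$, the evaluation map
\[
M\otimes_E\Hom_I(\bY,Y)\to(BY)_{[xW_I]}
\]
is an isomorphism, since it is natural in $Y$ and is an isomorphism for $Y=\bY$. By Lemma \ref{lem:strong}(a), (b) and (d) we conclude that
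\[
M\otimes_E^{\mathbf L}U\simeq(B\nabla_x)_{[xW_I]}\simeq(BR_x)_{[xW_I]}.
\]
In this formula the right $R$-action is induced by left multiplication on $\nabla_x$ or $R_x$, that is, by the right action on $B$. With this action the last term is the bimodule $(BR_x)_{[xW_I]}R_{x^{-1}}$. By Proposition \ref{prop:coset}, it is isomorphic to $R_xNR_{x^{-1}}$ for some $N\in\sbim_I$. Its Hochschild homology is $\hh_*(N)$ twisted by the automorphism $x$ of $R$. This is free because $I$ is good.

\medskip\noindent\emph{Step 4: $\hh_*(E,P)$ is free.}
Suppose by induction that $\hh_*(E,P_{i-1})$ is free. The connecting map $\hh_k(E,P_i/P_{i-1})\to\hh_{k-1}(E,P_{i-1})$ vanishes after applying $Q\otimes_R-$, by Step 2. Its target is torsion-free, so it is zero. Thus $\hh_k(E,P_i)$ is an extension of free modules, and is free.
\end{proof}

Taking $I=\emptyset$ proves that $S$ is good whenever $|W|$ is invertible in $\kb$. A reader interested only in that case may skip the next subsection.

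\subsection{Primes Dividing the Order of $W$}

Let $p=\operatorname{char}\kb$ be odd. Our first lemma is a version of Rasmussen's induction \cite{Ras15}.

\begin{lemma}\label{lem:chain}
Let $s$ be an end node of a component of type $A$, or a node of a dihedral component. If $I=S\setminus\{s\}$ is good, then $S$ is good.
\end{lemma}
\begin{proof}
Put $n=[W:W_I]$. By Lemma \ref{lem:dem}(b), $R^I$ has a basis over $R^W$ in degrees $0,2,\dots,2(n-1)$. So some $\rho\in V^*$ is fixed by $W_I$ and not by $s$.

The stabilizer of $\rho$ is $W_I$. In type $A$ this holds because $W_I$ is a maximal subgroup. In a dihedral component $\langle s,t\rangle$, a larger stabilizer would contain a reflection $t'\ne t$ of that component. The $(-1)$-eigenlines of $t$ and $t'$ would span a plane containing $\alpha_s^\vee$, and then $s$ would fix $\rho$.

Thus $1,\rho,\dots,\rho^{n-1}$ are linearly independent over $R^W$, and comparing Hilbert series gives $R^I=R^W[\rho]$. For $B\in\sbim$, Proposition \ref{prop:coker} now shows that the kernel and cokernel of $\rho^e$ on $B$ are $N^-=\Gamma_{W_I}B$ and $N^+=\Gamma^{W_I}B$. Both lie in $\sbim_I$.

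Complete $\rho$ to a basis $\rho,z_2,\dots,z_r$ of $V^*$, and let $H_*$ be Koszul homology with respect to $z_2^e,\dots,z_r^e$. Since $\rho^e$ kills $N^\pm$, the module $H_*(N^\pm)$ is a summand of $\hh_*(N^\pm)$, and so it is free. The two-term complex $\rho^e:B\to B$ gives a long exact sequence
\[
\cdots\to H_{k-1}(N^-)\to\hh_k(B)\to H_k(N^+)\xrightarrow{\ \delta\ }H_{k-2}(N^-)\to\cdots.
\]
The two-term complex splits over $Q$, so $\delta$ vanishes over $Q$. Its target is free, so $\delta=0$ and $\hh_k(B)$ is free.
\end{proof}

For Weyl groups the next lemma is part of the determination of the torsion primes \cite{Bor61,Dem73}. To include $H_4$, we adapt the classical argument with Steenrod powers.

\begin{lemma}\label{lem:torsion}
If $W$ has a component of type $E_6,E_7,E_8,F_4$ or $H_4$, then $p\ne3$. If it has a component of type $E_8$ or $H_4$, then $p\ne5$.
\end{lemma}
\begin{proof}
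By Lemma \ref{lem:dem}(b) we may assume that $W$ is irreducible. In this proof linear forms have degree $1$. Let $2=d_1<d_2\le\cdots$ be the degrees of $W$. The algebra $C=R/R^W_+R$ has Hilbert series $\sum_wq^{\ell(w)}=\prod_i\frac{1-q^{d_i}}{1-q}$.

Let $V_0$ be the span of the coroots. Its annihilator is $(V^*)^W$, so $C$ is a quotient of $\kb[V_0]$ and the two agree in degree $1$. In particular the coroots are a basis of $V_0$. The Demazure operators descend to $\kb[V_0]$ and to $C$. Let $g\in\kb[V_0]$ be a homogeneous invariant of positive degree, and let $f$ be homogeneous with $\partial_{w_0}f=1$. In $C$ we have $g=\partial_{w_0}(gf)=0$, because $C$ vanishes above degree $L$. Suppose there is a nonzero invariant quadratic form $g_2$ on $V_0$. By the Hilbert series, $g_2$ generates the kernel of $\kb[V_0]\to C$ in degrees less than $d_2$. Hence
\begin{equation}\label{eq:div}
g_2\text{ divides every homogeneous invariant in $\kb[V_0]$ of positive degree less than }d_2 .
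\end{equation}

Assume that $(W,p)$ is one of the pairs to be excluded. Put $\kappa=9$ for $(H_4,3)$ and $\kappa=p$ otherwise. For an edge labelled $3$, $4$ or $5$, the product of the two Cartan entries is respectively $1$, $2$ or a root of $z^2-3z+1$. It therefore lies in $\mathbb F_\kappa^\times$. The Coxeter graph is a tree, so after rescaling the roots and coroots the Cartan matrix is defined and symmetrizable over $\mathbb F_\kappa$.

This gives $V_0$ an $\mathbb F_\kappa$-structure and an invariant symmetric bilinear form $\beta$ over $\mathbb F_\kappa$. The rank of $\beta$ is at least $3$: type $E$ has three commuting simple reflections, and the Cartan determinant of $F_4$ or $H_4$ is a unit. Diagonalize $\beta$ over $\mathbb F_\kappa$, and let $\mathrm{Fr}$ raise coordinates to the $\kappa$-th power. Both
\[
g_2=\beta(v,v)=\sum c_iz_i^2\qquad\text{and}\qquad\beta(v,\mathrm{Fr}\,v)=\sum c_iz_i^{\kappa+1}
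\]
are invariant. The second is irreducible, since in the variables that occur it defines a smooth projective hypersurface of positive dimension. So \eqref{eq:div} forces $\kappa+1\ge d_2$. But $d_2=5,6,8,6,12$ for $E_6,E_7,E_8,F_4,H_4$ respectively, which is a contradiction in each case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}, (a)$\Rightarrow$(b)]
It remains to treat $p>0$. We use induction on $|S|$, so that every proper subset of $S$ is good. If $W$ has a component of type $A$ or a dihedral component, apply Lemma \ref{lem:chain}. Otherwise delete one node from some component as follows.
\[
\begin{array}{l|ccccccccc}
\text{component}&B_n&D_n&E_6&E_7&E_8&F_4&H_3\ (p\ne5)&H_3\ (p=5)&H_4\\\hline
\text{subgroup}&A_{n-1}&A_{n-1}&D_5&A_6&E_7&B_3&A_2&I_2(5)&H_3\\
\text{index}&2^n&2^{n-1}&27&576&240&24&20&12&120
\end{array}
\]
By Lemma \ref{lem:torsion} the index is prime to $p$, so Theorem \ref{thm:transfer} applies.
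\end{proof}

\subsection{Dualities}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y,Y'\in\sbim$. Adjunction on the right gives a left $R$-linear isomorphism $\Ext^k_{R^e}(Y,Y')\cong\hh^k(Y'Y^*)$. This module is free by what we have just proved.

Let $z_j$ and $v_j$ be dual bases of $V^*$ and $V$, and write $\Hom_R$ for left $R$-linear maps. Tensoring $Y$ with the Koszul resolution of $R$ shows that $\Ext^*_{R^e}(Y,Y')$ is the cohomology of
\[
C^k(Y,Y')=\Hom_R(Y,Y')\otimes\Lambda^kV,\qquad d(g\otimes\omega)=\sum_j[g,z_j]\otimes v_j\wedge\omega,
\]
where $[g,z](y)=g(yz)-g(y)z$. The pairing
\[
C^k(Y,Y')\times C^{r-k}(Y',Y)\to R\otimes\Lambda^rV\cong R(2r),\qquad(g\otimes\omega,\,g'\otimes\omega')\mapsto\tr(gg')\,\omega\wedge\omega'
\]
is perfect and natural in $Y$ and $Y'$. It is compatible with the differentials up to sign, because $\tr([g,z]g')=-\tr(g[g',z])$. A bounded complex of free modules with free cohomology splits, so the induced pairing on cohomology is perfect. By naturality we obtain \eqref{eq:dual} for complexes.

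Given \eqref{eq:dual}, the equivalence \eqref{eq:twist} amounts to \eqref{eq:old}. That is known \cite{San26}, and we recall a short proof following \cite{BBM04,HL25}. By \eqref{eq:rouq}, $\uhom(\ft,R)\simeq\uhom(F_{w_0},\nabla_{w_0})\simeq R$ as complexes of left $R$-modules. Composition of morphisms then gives a natural chain map
\[
\theta_Z:\uhom(Z,R)\to\uhom(\ft,Z)^\vee ,
\]
which is an equivalence for $Z=R$. For $Z=F_w$ with $w\ne e$, the source is contractible by \eqref{eq:rouq}. So is the target, since
\[
\uhom(\ft,F_w)\simeq\uhom(F_{w_0},F_{w_0}^{-1}F_w)\simeq\uhom(F_{w_0},\nabla_{w_0w})\simeq0 .
\]
The $F_w$ generate $K^b(\sbim)$, so $\theta_Z$ is always a quasi-isomorphism. Both sides are bounded complexes of free modules, so it is a homotopy equivalence. Taking $Z=XY^*$ and using adjunction on the right gives \eqref{eq:old}.
\end{proof}

Corollary \ref{cor:braid} follows, because $\uext^k(F_\beta,R)\simeq\hh^k(F_{\beta^{-1}})$ and $\uhom(\ft,F_\beta\,\ft)\simeq\hh^0(F_\beta)$.

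\section{Remarks about the General Case}\label{sec:general}

\subsection{The Hypotheses Are Necessary}

\begin{proof}[End of the proof of Theorem \ref{thm:free}]
The proof of \eqref{eq:dual} shows that (b) implies (c). Assume (c). Then $\hh_0(B_{w_0})$ is a shift of $\Ext^r_{R^e}(R,B_{w_0})$, which is a dual module. So $\hh_0(B_{w_0})$ is torsion-free, and equals the free module $\Gamma^eB_{w_0}$.

We check that this module has rank one. Put $h(w)=\dim_Q(B_{w_0})^Q_w$, so that $h(w_0)=1$, and let $s\in S$. The number of summands of $B_sB_{w_0}$ that are shifts of $B_{w_0}$ equals the rank of $\Gamma^{w_0}(B_sB_{w_0})$, which is at least one. If there were only one such summand, it would be unshifted by self-duality, and we would have $\Gamma^{w_0}(B_sB_{w_0})\cong R_{w_0}(L)$. This contradicts the surjection $B_sB_{w_0}\to B_{w_0}(1)\to R_{w_0}(L+1)$. So there are at least two, which gives $h(w)+h(sw)\ge2h(w)$ for all $w$ and $s$. Hence $h$ is constant, equal to $1$.

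By Nakayama's lemma, $B_{w_0}$ is therefore a cyclic bimodule. It is a summand of $\bs$ and is nonzero in degree $-L$, so it is generated by $u=1\otimes\cdots\otimes1$. By self-duality, $\overline{B_{w_0}}$ is nonzero in degree $L$. The degree $L$ part of $\overline{\bs}$ is a line, on which $\lambda$ induces a nonzero functional. Thus $\lambda(uf)\doteq\partial_{w_0}f$ is a nonzero constant for some $f\in R$, which is (a).

Finally, let $W$ be infinite and $T\in K^b(\sbim)$. Choose $w\ne e$ outside the supports of the terms of $T$. By Lemma \ref{lem:strong}(d), $\uhom(T,\nabla_w)\simeq0$. On the other hand, $\uhom(\nabla_w,R)$ has nonzero top cohomology. Indeed, the leftmost term of $\nabla_w$ is a shift of $R$, and every composite $R\to B_s\to R$ is divisible by $\alpha_s$. So \eqref{eq:old}, with $T$ in place of $\ft$, fails for $X=\nabla_w$ and $Y=R$.
\end{proof}

\subsection{Partial Traces along Fundamental Weights}

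\begin{proof}[Proof of Theorem \ref{thm:conj}]
(a) The operator $\rho_s^e$ acts on $B_w^Q$ as $\rho_s-w\rho_s$. The restriction of $\sum_{s\notin I}\rho_s$ to the geometric representation lies in the closed fundamental chamber, and its stabilizer is $W_I$ \cite[\S5.13]{Hum90}. So $W_I$ is the joint stabilizer of the $\rho_s$ with $s\notin I$. It follows that $\bigcap_{s\notin I}\ker\rho_s^e=\Gamma_{W_I}B$, and Corollary \ref{cor:adj} applies.

(b) Combine Corollary \ref{cor:adj} with Proposition \ref{prop:coker}.

(c) The conjectured functor is $B\mapsto B/\sum_{s\notin I}\rho_s^eB$. We claim that it is isomorphic to $\pi_L$ if and only if
\begin{equation}\label{eq:gen}
R^I=R^W[\rho_s:s\notin I].
\end{equation}
If \eqref{eq:gen} holds, use (b) and the fact that $R^W$ acts centrally on $B$. Conversely, if the two functors agree on $A$, then $A/\sum_{s\notin I}\rho_s^eA$ is free of rank $|W_I|$. Applying $\kb\otimes_R-$ and using that $R$ is free of rank $|W_I|$ over $R^I$, we get
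\[
|W_I|=\dim R/(R^W_+,\rho_s:s\notin I)=|W_I|\cdot\dim R^I/(R^W_+,\rho_s:s\notin I).
\]
This gives \eqref{eq:gen}.

Let $V_I$ be the span of the coroots indexed by $I$. Then $R^I=\mathbb R[V_I]^{W_I}\otimes\mathrm{Sym}((V^*)^{W_I})$, and $(V^*)^{W_I}$ is spanned by $(V^*)^W$ together with the $\rho_s$, $s\notin I$. So \eqref{eq:gen} says that the restriction map $R^W\to\mathbb R[V_I]^{W_I}$ is surjective. This can be tested on each component of $W$, so assume that $W$ is irreducible.

Surjectivity is clear for $I=S$ and $I=\emptyset$. It follows from the invariant quadratic form when $|I|=1$, and from power sums for $(A_n,A_k)$ and $(B_n,B_k)$.

In the remaining cases $W$ has rank at least $3$. Surjectivity would force the degrees of $W_I$ to occur, with multiplicity, among those of $W$ \cite[\S3.7]{Hum90}. Since $W$ has the degree $2$ only once, $I$ must be connected. The following degrees of $W_I$ are not degrees of $W$:
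\begin{itemize}
\item $3$, for $A_k$ with $k\ge2$ in a group not of type $A$;
\item $4$, for $B_k\subset F_4$ and $D_k\subset E_n$;
\item $5$, for $E_6\subset E_7,E_8$ and $I_2(5)\subset H_3,H_4$;
\item $6$, for $E_7\subset E_8$ and $H_3\subset H_4$.
\end{itemize}
This leaves $D_k\subset D_n$ with $4\le k<n$. There every restricted invariant is fixed by a single sign change, so the Pfaffian of $D_k$ is not in the image.
\end{proof}

For example, when $W=S_4$ and $I=\{s_1,s_3\}$, the left $R$-module $\pi_{s_2}^+(B_{w_0})$ has rank $4$ but needs $8$ generators. So it is not a Soergel bimodule.

\end{document}
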